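\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sec}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rad}{u_{\mathrm{rad}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Focusing NLS with delta potential]{Modified scattering below the sharp mass threshold for the focusing $1d$ cubic NLS with a repulsive delta potential}
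\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing $1d$ cubic NLS with a repulsive delta potential, for data in a weighted Sobolev space with no smallness or symmetry assumption. Below an explicit and optimal mass threshold, every solution exhibits modified scattering outside a compact null set of nonzero velocities. If the scattering profile is bounded, the remainder consists of finitely many outgoing solitons. If there are no exceptional velocities, the solution decays like $t^{-1/2}$ and the asymptotics hold in $L^\infty$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns large solutions of the focusing cubic nonlinear Schr\"odinger equation (NLS) with a repulsive point defect:
\begin{equation}\label{nls}
i\partial_tu=Hu+\lambda|u|^2u,\qquad u(0)=u_0,\qquad H=-\tfrac12\partial_x^2+q\delta(x).
\end{equation}
Here $q>0$, $\lambda<0$, and $u_0\in\Sigma:=\{\phi\in H^1(\R):x\phi\in L^2\}$.

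Masaki, Murphy and Segata \cite{MMS} proved that if $\|u_0\|_\Sigma$ is small, then $u$ decays like $t^{-1/2}$ and is asymptotic to
\[
\rad(t,x)=(it)^{-\frac12}e^{\frac{ix^2}{2t}}W(\tfrac xt)e^{-i\lambda|W(\frac xt)|^2\log t}
\]
for some profile $W$. Larger data meet two obstacles. Away from the origin there are solitons of arbitrarily small mass. At the origin there are the standing waves \cite{FJ}
\begin{equation}\label{sw}
|\lambda|^{-\frac12}e^{i\mu^2t/2}\mu\operatorname{sech}\bigl(\mu|x|-\operatorname{artanh}\tfrac q\mu\bigr),\qquad\mu>q,
\end{equation}
whose masses $2(\mu+q)/|\lambda|$ fill the interval $(4q/|\lambda|,\infty)$. We show that below these masses the defect traps nothing, and that modified scattering persists.

We call $\phi\in H^1$ a \emph{multisoliton} if its Zakharov--Shabat coefficient $\sa[|\lambda|^{1/2}\phi]$, defined in Section~\ref{S:jost}, is a finite Blaschke product (cf.\ \cite{KV,KT}). The zeros of this product are the \emph{eigenvalues} of $\phi$.

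\begin{theorem}\label{T}
Fix $q>0$ and $\lambda<0$. Let $u_0\in\Sigma$ satisfy
\begin{equation}\label{mass}
|\lambda|\,\|u_0\|_{L^2}^2<4q,
\end{equation}
and let $u$ be the global solution to \eqref{nls}. There exist $\sigma>0$, a compact set $Z\subset\R\setminus\{0\}$ of measure zero, and $W\in L^2(\R)$, continuous off $Z$, with the following properties.
\begin{itemize}
\item[(i)] $\int_0^\infty t^{1+\sigma}|u(t,0)|^2\,dt<\infty$.
\item[(ii)] For every closed set $I\subset\R\setminus Z$,
\[
\|u(t)-\rad(t)\|_{L^2(\{x/t\in I\})}\to0\quad\text{as }t\to\infty.
\]
\item[(iii)] If $W\in L^\infty$, then $Z$ is finite, and every sequence $t_n\to\infty$ has a subsequence along which
\[
u(t_n)=\rad(t_n)+\sum_{k=1}^N\phi_k(\cdot-x_{k,n})+o_{L^2(\R)}(1).
\]
Here $x_{k,n}/t_n\to v_k\in Z$, and $\phi_k$ is a multisoliton whose eigenvalues have imaginary part $v_k$. The combined list of eigenvalues does not depend on the sequence.
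\item[(iv)] The estimate $\|u(t)\|_{L^\infty}\lesssim\langle t\rangle^{-\frac12}$ holds if and only if $Z=\emptyset$. In that case
\[
\|u(t)-\rad(t)\|_{L^\infty(\R)}\lesssim t^{-\frac12-\sigma}\quad\text{as }t\to\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The constant in \eqref{mass} is optimal: at every larger mass, \eqref{sw} violates (i) and (ii). The solutions of \cite{MMS} have $Z=\emptyset$, and for them that paper gives a better exponent than our $\sigma$. We do not treat equality in \eqref{mass}. When $W$ is unbounded (the case of spectral singularities), we do not describe the shape of the part of $u$ that concentrates on $Z$.
\end{remark}

We next place the theorem among earlier results. Small-data modified scattering goes back to \cite{HN} for $q=0$. It has been extended to broad classes of potentials \cite{GPR,N,CP} and to a delta potential with an inhomogeneous nonlinearity \cite{X}. The large-data asymptotics that we know of for the focusing cubic equation rest on complete integrability. They cover generic data when $q=0$ \cite{BJM}, and even data when $q\ne0$, for which \eqref{nls} reduces to an integrable Robin problem \cite{DP,LL}. No such reduction is known without symmetry. Half-line problems with \emph{prescribed} decaying boundary data are studied in \cite{FIS,AK,Dir,Rob}; in our setting the decay of the boundary values is the main thing to be proved. Local decay of odd solutions was obtained by virial methods in \cite{M}, and mass-supercritical powers were treated in \cite{BV,II}.

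\subsection{Strategy of the proof}
Although \eqref{nls} is not known to be integrable, it has a Lax pair on each half-line. We work with the two half-line Jost functions at $x=0$. As in the unified transform \cite{FIS}, they solve ordinary differential equations in $t$ driven by the boundary values of $u$.

The first step is a Morawetz identity for these functions, in which the force exerted by the defect appears with coefficient $q-\frac14|\lambda|\|u_0\|_2^2$. It gives $u(\cdot,0)\in L^2$. The use of spectral quantities at complex parameters to prove local smoothing is inspired by \cite{HKV}, although our functional is different.

The second step upgrades this to (i). Since the data are localized, the Jost functions continue almost analytically across the incoming frequencies, in the sense of the $\bar\partial$ method \cite{DMM}. Cauchy's formula and the jump condition at $x=0$ then yield a closed estimate, apart from the contribution of solitons with zero velocity. We use \eqref{mass} a second time to show that these are repelled and so cannot occur.

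The asymptotics follow by comparison with the parabolic cylinder model of \cite{DZ93}. As in \cite{Zh}, we handle zeros of the scattering coefficient by changing the basis of solutions. As in \cite{C}, we pass from local to strong convergence by counting mass. For (iv) we follow the scattering data of the perturbed flow, in the spirit of \cite{Ka,DZ02}.

Section~\ref{S:jost} introduces the Jost functions, and Section~\ref{S:mor} proves the Morawetz estimate. Part (i) is proved in Section~\ref{S:decay}, parts (ii) and (iii) in Section~\ref{S:asy}, and part (iv) in Section~\ref{S:point}.

\subsection*{Notation}
Rescaling $u$, we assume $\lambda=-1$, and we put $M=\|u_0\|_2^2<4q$. Constants may depend on $u$. The spectral variable, called $\ka$ or $z$, is $\eta+i\xi$, and
\[
\ka^*=-\bar\ka,\qquad\theta=\ka x+\tfrac i2\ka^2t,\qquad\Re\theta=\eta(x-\xi t).
\]
For $X,Y\in\C^2$ we write $X^\#=(\bar X_2,-\bar X_1)$ and $\langle X,Y\rangle=\det(X^\#,Y)=\bar X_1Y_1+\bar X_2Y_2$.

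\section{The Jost functions on the two half-lines}\label{S:jost}

The solution is global and bounded in $H^1$ \cite{FOO}, and $\|xu(t)\|_2\lesssim\langle t\rangle$. Set
\[
u_\pm(t,x)=u(t,\pm x)\quad(x\ge0),\qquad g(t)=u(t,0),\qquad h_\pm(t)=\partial_xu_\pm(t,0).
\]
Apply Plancherel in $t$ to the distorted Fourier representation of $e^{-itH}$ \cite[Section~2]{MMS}, and use Duhamel's formula. This shows that $x\mapsto\partial_xu_\pm(\cdot,x)$ is bounded and continuous from $[0,\infty)$ to $L^2(n,n+1)$, with a bound uniform in $n$, and that
\begin{equation}\label{jump}
h_++h_-=2qg.
\end{equation}

For a potential $\phi\in L^2$, consider the Zakharov--Shabat system
\begin{equation}\label{xeq}
\partial_xX=\begin{pmatrix}\ka&-\phi\\\bar\phi&0\end{pmatrix}X,\qquad\text{for which}\qquad\partial_x|X|^2=2\eta|X_1|^2.
\end{equation}
For $\eta>0$, and for $\eta=0$ if $\phi\in L^1$, let $\Psi=(B,A)$ be the solution of
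\begin{equation}\label{volt}
B(x)=\int_x^\infty e^{-\ka(y-x)}\phi A\,dy,\qquad A(x)=1-\int_x^\infty\bar\phi B\,dy.
\end{equation}
For $\eta>0$ it is analytic in $\ka$ and Lipschitz in $\phi$ on bounded subsets of $L^2$. If $\phi\in L^2(\R)$, we put $\sa[\phi]=A(-\infty)$.

Let $w_R(\xi)=R^2/(R^2+\xi^2)$. For bounded analytic $G$, Poisson's formula reads
\begin{equation}\label{poisson}
\tfrac1{2\pi}\int w_R(\xi)G(\eta+i\xi)\,d\xi=\tfrac R2G(\eta+R).
\end{equation}

\begin{lemma}\label{L:jost}
Let $\phi\in H^1(0,\infty)$.
\begin{itemize}
\item[(a)] We have $0<|\Psi|\le1$, with $|\Psi|=1$ if $\eta=0$. Moreover $|B|\le\eta^{-1}\|\phi\|_\infty$ and $|1-A|\le\eta^{-1}\|\phi\|_2^2$.
\item[(b)] For $\eta\ge\eta_0>0$, with constants depending on $\eta_0$ and $\|\phi\|_{H^1}$,
\[
\Psi=(0,1)+\ka^{-1}\Bigl(\phi(x),-\int_x^\infty|\phi|^2\Bigr)+O(|\ka|^{-1}\eta^{-\frac12}),\qquad\|B\|_{L^2_x}\lesssim|\ka|^{-1}.
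\]
\item[(c)] On every line $\Re\ka=\eta$, $\frac1{2\pi}\int(|1-A|^2+|B|^2)\,d\xi\le\|\phi\|_2^2$.
\item[(d)] If $x\phi\in L^2$, then $\Psi$ is continuous on $\eta\ge0$ and tends to $(0,1)$ as $\ka\to\infty$. Also $\partial_\ka\Psi$ lies in the Hardy space $H^2$, with norm at most $C\|x\phi\|_2e^{\|\phi\|_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{xeq} and \eqref{volt}. For (b), use $\ka B=\phi A+\partial_xB$ and
\begin{equation}\label{Bx}
\partial_xB=\int_x^\infty e^{-\ka(y-x)}(\phi'A+|\phi|^2B)\,dy,
\end{equation}
which is $O(\eta^{-1/2})$ in $L^\infty_x$ and $O(\eta^{-1})$ in $L^2_x$. For (c), note that $|1-A|^2+|B|^2\le2\Re(1-A)$, and apply \eqref{poisson} and (a).

For (d), the $n$th term of the Neumann series is an integral over $x_1<\dots<x_n$ containing a factor $e^{-\ka y}$, where $y=x_n-x_{n-1}+\cdots$ lies in $[0,x_n]$. Apply Plancherel in $x_n$ and Minkowski's inequality in the other variables.
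\end{proof}

Suppose $a$ is analytic on $\eta>0$, $|a|\le1$, and $\eta(1-a(\eta))\to M_a$ as $\eta\to\infty$. Its canonical factorization is then
\begin{equation}\label{fact}
a(\ka)=\prod_l\frac{\ka-\ka_l}{\ka+\bar\ka_l}\exp\Bigl(-\int\frac{d\mm_0(\xi')}{\ka-i\xi'}\Bigr).
\end{equation}
The measure $\mm:=\mm_0+2\sum\Re\ka_l\,\delta_{\Im\ka_l}$ has total mass $M_a$. The absolutely continuous part of $\mm_0\ge0$ has density $n(\xi)=-\frac1\pi\log|a(i\xi)|$. For $a=\sa[\phi]$ we have $M_a=\|\phi\|_2^2$.

From now on $\Psi_\pm(t,x,\ka)$ is the Jost function of $u_\pm(t)$. We omit the sign when only one side is involved, and we omit $x$ when $x=0$. Then $\Psi(t,\ka)$ solves
\begin{equation}\label{teq}
i\partial_tX=\frac12\begin{pmatrix}-\ka^2-|g|^2&h+\ka g\\\bar h-\ka\bar g&|g|^2\end{pmatrix}X.
\end{equation}
For data in the domain of $H$, which the flow preserves \cite{AN}, this is the usual Lax pair computation. The general case follows by approximation.

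The following facts are checked by differentiation. If $X$ solves \eqref{teq} at $\ka$, then $e^{i(\ka^*)^2t/2}X^\#$ solves it at $\ka^*$, and
\begin{equation}\label{norm}
\partial_t|X|^2=-2\eta\xi|X_1|^2+2\eta\Im(g\bar X_1X_2).
\end{equation}
If $X'$ solves \eqref{teq} at $\ka'$, then
\begin{align}
2i\partial_t\det(X,X')&=-\ka^2X_1X_2'+\ka'^2X_2X_1'+(\ka-\ka')(gX_2X_2'+\bar gX_1X_1'),\label{det}\\
2i\partial_t\langle X',X\rangle&=(\bar\ka'^2-\ka^2)\bar X_1'X_1+(\ka+\bar\ka')(g\bar X_1'X_2-\bar g\bar X_2'X_1).\label{inner}
\end{align}
Finally, by \eqref{jump}, the function $Y=A_-B_++A_+B_-$ satisfies
\begin{equation}\label{Y}
(2i\partial_t+\ka^2)Y=2(q+\ka)gA_+A_-+2(q-\ka)\bar gB_+B_-.
\end{equation}
None of the last four identities contains $h$.

\section{A Morawetz estimate}\label{S:mor}

\begin{proposition}\label{P:mor}
If $M<4q$, then $g\in L^2(0,\infty)$.
\end{proposition}

\begin{proof}
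Fix $0<\eta<q-M/4$ and define
\[
\mathcal M_R(t)=\frac1{4\pi\eta}\sum_\pm\int w_R(\xi)\,\xi\,\bigl(1-|\Psi_\pm(t,\eta+i\xi)|^2\bigr)\,d\xi.
\]
We first show that $\mathcal M_R$ is bounded uniformly in $R$ and $t$. By \eqref{xeq} and Lemma~\ref{L:jost}(b),
\[
\frac{1-|\Psi|^2}{2\eta}=\|B\|_{L^2_x}^2=|\ka|^{-2}\Bigl(\|u_\pm\|_2^2+O\bigl(|\ka|^{-1}+\|\partial_xB\|_{L^2_x}\bigr)\Bigr).
\]
The first term is even in $\xi$ and does not contribute. By \eqref{Bx}, $\partial_xB$ equals $\int_x^\infty e^{-\ka(y-x)}\partial_yu_\pm\,dy$ up to $O(|\ka|^{-1})$ in $L^2_x$. Plancherel's theorem therefore bounds $\|\partial_xB\|_{L^2_x}$ in $L^2_\xi$, and the uniform bound follows.

Next put $e(\ka)=(\ka-\eta)B-gA=(\partial_xB-\eta B)|_{x=0}$, which is bounded and analytic on $\Re\ka\ge\eta$. By \eqref{norm}, $\mathcal M_R'$ is the sum over both sides of the integral against $\frac1{2\pi}w_R\,d\xi$ of
\[
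\Re\bigl(\overline{i\xi B}\,e\bigr)=\bigl|e+\tfrac12g(A-1)\bigr|^2+\Re(\bar ge)-\tfrac14|g|^2|A-1|^2.
\]
By Lemma~\ref{L:jost}(c), the last terms contribute at least $-\frac14M|g|^2$ in total. By \eqref{poisson} and \eqref{Bx},
\[
\frac1{2\pi}\int w_Re\,d\xi=\frac R2\int_0^\infty e^{-(R+\eta)y}\partial_yu_\pm\,dy-\frac\eta2g+O(R^{-\frac12}).
\]
As $R\to\infty$, this converges to $\frac12(h_\pm-\eta g)$ in $L^2_{\rm loc}(dt)$. Summing and using \eqref{jump}, we obtain
\[
\bigl(q-\eta-\tfrac M4\bigr)\int_0^T|g|^2\,dt\le2\sup_{R,t}|\mathcal M_R(t)|\quad\text{for all }T.\qedhere
\]
\end{proof}

\section{Decay at the origin}\label{S:decay}

Fix $\ka_\circ=1-i$. A superscript $\circ$ denotes evaluation at $\ka_\circ$. Let $f=|g|+|B_+^\circ|+|B_-^\circ|$. The next result contains Theorem~\ref{T}(i).

\begin{proposition}\label{P:decay}
For some $s>\frac12$ we have $t^sf\in L^2(0,\infty)$.
\end{proposition}

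\subsection{Limits of the Jost functions}
Since $g\in L^2$ is uniformly continuous, $g\to0$. If $\eta>0$ and $\xi\ne0$, then \eqref{norm} and $|\Psi|\le1$ give $B(\cdot,\ka)\in L^2$. Hence $|\Psi|$ converges, and $B\to0$ because $B$ is uniformly continuous by \eqref{teq}. Montel's theorem and Lemma~\ref{L:jost}(b) now give
\begin{equation}\label{lim}
\Psi_\pm(t,\ka)\to(0,a_\pm(\ka))\quad\text{uniformly on each half-plane }\eta\ge\eta_0>0.
\end{equation}
Here $a_\pm$ has the form \eqref{fact}, with $M_{a_\pm}=\lim\|u_\pm(t)\|_2^2$. In particular $f\in L^2$ and $f\to0$.

Identity \eqref{norm} also implies
\begin{equation}\label{growth}
\operatorname{sgn}(\eta\xi)\,\partial_t\log|X|^2\le\min\bigl(|\eta||g|,\,|\eta/\xi||g|^2\bigr).
\end{equation}
So in any sector $0\le\eta\le-C\xi$, the quantity $|\Psi|$ is bounded below and tends to $1$ as $\ka\to0$, uniformly in $t$. Thus $a$ has no zeros with $\xi<0$. By normal families and the maximum principle, $|a|\to1$ as $\ka\to0$ in $|\arg\ka|\le\frac\pi4$, so $a$ has finitely many zeros in that sector. Choose $\vartheta\in(0,\frac\pi4]$ such that $a_+a_-\neq0$ for $0<\arg\ka\le\vartheta$. Let $\mathcal Z$ be the finite set of positive real zeros of $a_+a_-$.

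To eliminate $h$, we associate to a solution $X$ of \eqref{teq} the vector $\hat X=(\det(X,\Psi^\circ),\langle\Psi^\circ,X\rangle)$, and we write $\hat\Psi=(\hat B,\hat A)$. The map $X\mapsto\hat X$ is $|\Psi^\circ|\sim1$ times a unitary. By \eqref{det} and \eqref{inner},
\begin{equation}\label{hat}
\partial_t\hat X=\diag(\tfrac i2\ka^2,0)\hat X+\mathbb W\hat X.
\end{equation}
Here $\mathbb W$ is a quadratic polynomial in $\ka$ whose coefficients are $O(f)$, and $O(f^2)$ on the diagonal.

\subsection{Continuation across the incoming frequencies}
Consider the half-plane and sector
\[
\HH=\{\vartheta-\pi\le\arg z\le\vartheta\},\qquad\Sec=\{\vartheta-\pi\le\arg z\le-\tfrac\pi2\}.
\]
On $\HH\setminus\Sec$ put $F=\Psi$. On $\Sec$ let $F(t,z)$ solve \eqref{teq} with $F(0,z)=\Psi(0,z^*)/|\Psi(0,z^*)|^2$. Then $F$ is continuous on $\HH$. By \eqref{growth}, $F$ is bounded, and $\limsup_{z\to0}\sup_t|F|\le1$.

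The solution $G=e^{iz^2t/2}\Psi(t,z^*)^\#$ is analytic in $\Sec$, and $\det(G,F)=e^{iz^2t/2}$. Therefore, on $\Sec$,
\begin{equation}\label{F}
\langle\Psi(t,z^*),F(t,z)\rangle=1,\qquad\bar\partial F=\omega(z)G,\qquad|\omega(z)|\lesssim\Omega(\xi),\quad\Omega\in L^2(\R).
\end{equation}
Indeed, $\det(G,\bar\partial F)=0$ at $t=0$, and the propagator of \eqref{teq} is entire in $z$. The function $\Omega$ is the nontangential maximal function of $\partial_\ka\Psi(0,\cdot)\in H^2$.

For $z=re^{i\vartheta}$ let $D(t,r)=\det(F(t,z),F(t,-z))$. Then $|D(0,r)|\lesssim r^{1/2}$, and \eqref{det} gives
\begin{equation}\label{D}
|D(t,r)|\lesssim r^{\frac12}e^{-cr^2t}+r\int_0^te^{-cr^2(t-\tau)}|g(\tau)|\,d\tau.
\end{equation}
As $g\in L^2\cap L^\infty$, we have $\sup_r|D|\to0$ as $t\to\infty$, and $D\to0$ as $r\to\infty$.

Put $m=F_1/F_2$ and $r(t)=\sup\{r:|B(t,re^{-i\vartheta})|\ge\frac12\}$, with $r(t)=0$ if this set is empty. By \eqref{lim}, $r(t)\to0$.

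\begin{lemma}\label{L:F}
The following hold for large $t$.
\begin{itemize}
\item[(a)] Outside any fixed neighborhood of $\mathcal Z$, $|F_2|\gtrsim1$ on $\HH\cap\{|z|\ge r(t)\}$. Also $m\to0$ at infinity along almost every ray.
\item[(b)] The oscillation of $m$ on $\HH\cap\{|z|=r(t)\}$ tends to $0$ as $t\to\infty$.
\item[(c)] $r(t)^2\lesssim f^*(t):=\sup_{L>0}L^{-1}\int_t^{t+L}f$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{F} and Cauchy--Schwarz in $\xi$, the Cauchy transform of $\bar\partial F$ is bounded by
\[
C\int e^{-ct\eta'^2}|\eta-\eta'|^{-\frac12}\,d\eta'\lesssim t^{-\frac14},
\]
and it tends to $0$ as $|\eta|\to\infty$. Up to this error, $F$ is bounded and analytic in $\Sec'=\{\vartheta-\pi\le\arg z\le-\vartheta\}$. It is therefore given there by the Poisson integral of its values on the two sides, up to the same error.

Let $t_n\to\infty$ and $r_n\to0$. Since $|\Psi|\le1$ and $|\Psi(t_n,r_ne^{-i\vartheta})|\to1$, a subsequence of $\Psi(t_n,r_n\cdot)$ converges locally uniformly on $\eta>0$ to a constant unit vector. By \eqref{F}, $|F(t,z)-\Psi(t,z^*)|^2\le|F|^2-1$, so $F(t_n,r_n\cdot)$ has the same limit on the ray $\arg z=\vartheta-\pi$. By the Poisson representation, it has this limit locally uniformly on $\HH\setminus\{0\}$. This proves (b). It also proves the lower bound in (a) for $|z|\le r_0$, if $r_0$ is small.

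For $|z|\ge r_0$ and $|\arg z|\le\vartheta$, use \eqref{lim}. On the ray $\arg z=\vartheta$ we have $A(z)F_1(-z)=B(z)F_2(-z)-D$. Thus, away from $0$, $F_1\to0$ uniformly on both sides of $\Sec'$ as $t\to\infty$, and hence also inside. Since $|F|\gtrsim1$ on $\Sec'$, the lower bound follows. The same argument with $t$ fixed and $|z|\to\infty$ completes (a).

For (c), take $z=r(t)e^{-i\vartheta}$ and integrate \eqref{hat} backward from infinity:
\[
1\lesssim|\hat B(t,z)|\lesssim\int_t^\infty e^{-cr(t)^2(\tau-t)}f\,d\tau\lesssim r(t)^{-2}f^*(t).\qedhere
\]
\end{proof}

For small $\eps>0$, let $\mathcal C$ be the boundary of the quadrant $\{\eta>\eps,\ \xi<-\eps\}$. Let $\nu$ be arclength on $\mathcal C$ plus a unit mass at $\ka_\circ$. Let $\gamma_\mu$ be the circle of radius $\eps/2$ about $\mu\in\mathcal Z$, and put $K(z,\ka)=2z/(z^2-\ka^2)$. For $\ka\in\operatorname{supp}\nu$ and large $t$, the Cauchy--Pompeiu formula gives
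\begin{equation}\label{cauchy}
m(t,\ka)=\frac1{2\pi i}\int_{\partial(\HH\cap\{|z|>r(t)\})}Km\,dz-\sum_{\mu\in\mathcal Z}\frac1{2\pi i}\oint_{\gamma_\mu}Km\,dz-S(t,\ka),
\end{equation}
where
\[
S(t,\ka)=\frac1\pi\iint_{\Sec\cap\{|z|>r(t)\}}K(z,\ka)\frac{\omega(z)e^{iz^2t/2}}{F_2(t,z)^2}\,d\eta\,d\xi.
\]
For $z\in\Sec$ we have $\|K(z,\cdot)\|_{L^2(\nu)}\lesssim_\eps\min(|\xi|,1)$. Integrating first in $\eta$, we get
\begin{equation}\label{S1}
\|S(t)\|_{L^2(\nu)}\lesssim_\eps t^{-1}\int\Omega(\xi)\langle\xi\rangle^{-1}d\xi\lesssim_\eps t^{-1}.
\end{equation}

\subsection{The weighted estimate}

\begin{lemma}\label{L:boot}
Let $0<s<\frac34$, and suppose that $t^s\|S_\pm(t)\|_{L^2(\nu)}$ is square integrable at infinity for each small $\eps$. If $s\le\frac12$ or $\mathcal Z=\emptyset$, then $t^sf\in L^2$. If $s=\frac12$, then $\mathcal Z=\emptyset$.
\end{lemma}

\begin{proof}
Fix a small $\eps$, to be chosen in Step 3, and a large $t_0$. Put
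\[
\rho(t)=\min(t,T)^s,\qquad(\psi,\psi')=\int_{t_0}^\infty\rho^2\psi\overline{\psi'}\,dt,\qquad\Lambda=\|f\|,
\]
where $\|\cdot\|$ is the corresponding norm. Suppose that $\Lambda\to\infty$ as $T\to\infty$. Write $\psi\simeq\psi'$ if $\|\psi-\psi'\|=o(\Lambda)$.

Bounded time intervals contribute $O(1)$. Hence $\psi\psi'\simeq0$ if $\|\psi\|\lesssim\Lambda$ and $\psi'(t)\to0$. Since $\rho'\le\rho/t$, the operator $\LL=2i\partial_t$ is symmetric up to $o(\Lambda^2)$ on the functions used below. Errors $o(\Lambda^2)$ are denoted by $o$.

Integrate \eqref{hat} forward if $\xi>0$ and backward if $\xi<0$. This gives $\|\hat B(\ka)\|\lesssim\xi^{-2}(\Lambda+1)$ on compact subsets of $\eta>0$. The function $\log\|\hat B(\ka)\|$ is subharmonic and $\log|\xi|$ is integrable on circles. Consequently
\begin{equation}\label{Bw}
\|B(\ka)\|\lesssim\Lambda+1\quad\text{locally uniformly in }\eta>0.
\end{equation}
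The same holds for $s=0$.

\emph{Step 1: the residues.} Fix $\mu\in\mathcal Z$ and one side, and write $\oint$ for $\frac1{2\pi i}\oint_{\gamma_\mu}dz$. On $\gamma_\mu$ put $\hat m=(\overline{a^\circ}/a^\circ)\hat B/\hat A$. By \eqref{lim}, \eqref{det} and \eqref{inner},
\begin{equation}\label{mhat}
\hat m\simeq m-m^\circ,\qquad(\LL+z^2)\hat m\simeq(\ka_\circ^2-z^2)m^\circ+(z-\ka_\circ)g.
\end{equation}
Let $\alpha_k=\oint(z^2-\mu^2)^k\hat m$. Then $(\LL+\mu^2)\alpha_k\simeq-\alpha_{k+1}$, so
\[
\|\alpha_k\|^2=(\alpha_{k-1},\alpha_{k+1})+o\quad\text{for }k\ge1.
\]
Since $m\simeq B/a$ on $\gamma_\mu$, we have $\oint\varphi m\simeq0$ whenever $\varphi/a$ is analytic inside $\gamma_\mu$. Thus $\alpha_k\simeq0$ for large $k$, and by downward induction for all $k\ge1$. Writing $\alpha=\alpha_0$, we conclude that
\begin{equation}\label{alpha}
(\LL+\mu^2)\alpha\simeq0,\qquad\oint\varphi m\simeq\varphi(\mu)\alpha\quad\text{for analytic }\varphi.
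\end{equation}

Pair \eqref{mhat} with $\alpha$, divide by $z^2-\mu^2$, and apply $\oint$. With $\psi=(\mu^2-\ka_\circ^2)m^\circ+(\mu+\ka_\circ)g$, this yields
\[
(\psi,\alpha)=2\mu(g-\alpha,\alpha)+o.
\]
Pairing \eqref{Y} with $\alpha_++\alpha_-$ in the same way yields
\[
\mu\|\alpha_++\alpha_-\|^2=(q+\mu)(g,\alpha_++\alpha_-)+o.
\]

\emph{Step 2: repulsion.} Let $z_i(t)$ be the zeros of $\hat A(t)$ inside $\gamma_\mu$; they tend to $\mu$. Put $p=\sum z_i^2$, so that $p'=-\oint2z\,\partial_t\hat A/\hat A$. By \eqref{inner} and Step 1,
\[
\int_{t_0}^\infty\rho^2p'\,dt=-i\mu(\alpha,\psi)+o=2i\mu^2(\alpha,\alpha-g)+o.
\]
Therefore $\Pi(t)=\int_{t_0}^t\Im(p_++p_-)$ satisfies
\begin{equation}\label{force}
\int_{t_0}^\infty\rho^2\Pi''\,dt=2\mu^2\Bigl(\|\alpha_+\|^2+\|\alpha_-\|^2-\frac\mu{q+\mu}\|\alpha_++\alpha_-\|^2\Bigr)+o.
\end{equation}
If $a_+(\mu)=a_-(\mu)=0$, then \eqref{fact} gives $4\mu\le M<4q$, so $\mu/(q+\mu)<\frac12$. Otherwise one of $\alpha_\pm$ vanishes. In both cases the quadratic form in \eqref{force} is positive definite.

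We claim that $\Pi\to+\infty$. On a side where $a(\mu)=0$, let $\mathcal R=\prod\hat B(t,z_i(t))$. This is nonzero because $\hat\Psi\ne0$, and it tends to $0$. When the zeros are simple, \eqref{hat} gives
\[
\frac{\mathcal R'}{\mathcal R}=\frac i2p+\sum_i\mathbb W_{11}(z_i)-\oint\frac{\mathbb W_{21}\partial_z\hat B}{\hat A}.
\]
At each time this is a formula for a directional derivative of a holomorphic function of $(\hat A,\hat B)$. It therefore persists at multiple zeros by continuity. The last two terms are integrable in $t$, by \eqref{Bw} with $s=0$. Taking real parts proves the claim.

For $s\le\frac12$ the function $\rho^2$ is concave and nondecreasing. Since $\Pi'\to0$ and $\Pi$ is bounded below, two integrations by parts bound the left side of \eqref{force} from above, uniformly in $T$. Hence $\alpha_\pm\simeq0$. By \eqref{alpha} and dominated convergence in $\ka$, the residues in \eqref{cauchy} are $o(\Lambda)$ in $L^2(\nu)$.

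\emph{Step 3: closing the estimate.} The integral of $K$ over the semicircle $|z|=r(t)$ vanishes. By Lemma~\ref{L:F}, the semicircle thus contributes $o(1)|\ka|^{-2}f^*(t)$ to \eqref{cauchy}. Since $\rho$ is nondecreasing, $\|f^*\|\lesssim\Lambda$.

As $K$ is odd in $z$, the two rays contribute at most $C\int_0^\infty r(r^2+|\ka|^2)^{-1}|D(t,r)|\,dr$. By \eqref{D}, this is bounded by a constant times
\[
\int_{t/2}^tk(t-\tau)|g(\tau)|\,d\tau+|\ka|^{-2}\Bigl(t^{-\frac54}+t^{-\frac32}\int_0^t|g|\Bigr),\qquad\|k\|_{L^1}\lesssim|\ka|^{-1}.
\]
By Cauchy--Schwarz, $\rho$ times the bracket is $O(t^{s-5/4}+t^{-3/4}\Lambda)$. It is also bounded on bounded intervals, uniformly in $T$. So the bracket is $\simeq0$. Altogether,
\begin{equation}\label{mest}
\|m_\pm(\ka)\|\le C_0|\ka|^{-1}\|g\|+o_{L^2(\nu)}(\Lambda),\qquad C_0\text{ independent of }\eps.
\end{equation}

On $\mathcal C$ put $y=Y/(a_+a_-)=(1+o(1))(m_++m_-)$. By \eqref{Y} and \eqref{lim},
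\[
(\LL+\ka^2)y=2(q+\ka)(g+e),\qquad|e|\le|g|\min(o(1),C_\eps|\ka|^{-1}).
\]
Multiply this by $\rho$ times a fixed cutoff at $t_0$, and take the Fourier transform in $t$. For real $E$,
\[
|E+\ka^2|\ge\eps|\ka|\quad\text{on }\mathcal C,\qquad\int_{\mathcal C}\frac{\eps|\ka|^2}{|E+\ka^2|^2}\,|d\ka|\gtrsim1.
\]
The second bound holds because an arc of $\mathcal C$ of length $\eps$ lies within $3\eps$ of a square root of $-E$. The first bound shows that $e$ and the derivative of the weight contribute $o$. Hence, by \eqref{mest},
\[
\|g\|^2\lesssim\eps\int_{\mathcal C}\frac{|\ka|^2\|y(\ka)\|^2}{|q+\ka|^2}\,|d\ka|+o\lesssim\eps\|g\|^2+o,
\]
with constants independent of $\eps$. For small $\eps$ we get $g\simeq0$. Then \eqref{mest} at $\ka_\circ$ gives $f\simeq0$, which is absurd. So $t^sf\in L^2$.

Finally let $s=\frac12$ and suppose $\mu\in\mathcal Z$. By \eqref{Bw} and the formula for $p'$, we have $t\Pi''\in L^1$. Thus $\Pi'\in L^1$. This contradicts $\Pi\to\infty$, whose proof used no weights.
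\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:decay}]
By \eqref{S1}, Lemma~\ref{L:boot} applies with $s=\frac14$, so $\int_t^\infty f^2\lesssim t^{-1/2}$. We use this to improve \eqref{S1}. For $z=re^{-i\vartheta}$, backward integration of \eqref{hat} gives
\[
|\hat B(t)|\lesssim\langle r\rangle^2r^{-1}t^{-\frac14},\qquad\|\hat B\|_{L^2(t,\infty)}\lesssim\langle r\rangle^2r^{-2}t^{-\frac14},
\]
and then $|\hat A(t)-\hat A(\infty)|\lesssim\langle r\rangle^4r^{-2}t^{-1/2}$. By Lemma~\ref{L:jost}(b), $\hat\Psi=(-B^\circ,\overline{A^\circ})+O(1/r)$. Taking $r=t^{1/8}$ shows that $\Psi^\circ$ converges at the rate $t^{-1/8}$. It follows that
\[
\Psi(t,z)=(0,a(z))+O(t^{-\frac18})\quad\text{for all }r\ge t^{-\frac18},
\]
where for $r\ge t^{1/8}$ we use Lemma~\ref{L:jost}(b) directly. In particular $r(t)\le t^{-1/8}$ for large $t$.

Let $T\le t\le2T$. Apply the two-constants theorem in $\Sec'$ to $F(t)-F(T)$, after removing the Cauchy transforms as in Lemma~\ref{L:F}. For some $c>0$ we get
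\[
|F(t,z)-F(T,z)|\lesssim T^{-c}\quad\text{if }|z|\ge T^{-\frac18},\ -\tfrac{5\pi}8\le\arg z\le-\tfrac\pi2.
\]
In the rest of $\Sec\cap\{|z|\ge T^{-1/8}\}$, the factor $e^{iz^2t/2}$ is exponentially small. The disc $|z|\le T^{-1/8}$ contributes $O(T^{-17/16})$ to \eqref{S1}. So, after decreasing $c$, we may restrict $S$ to $|z|\ge T^{-1/8}$ and freeze $F_2$ at time $T$, at a cost $O(T^{-1-c})$.

Change variables by $iz^2/2=-b-iE$. Then $dE\,db=|z|^2d\eta\,d\xi$ and $|\xi|\gtrsim\sqrt b$. Plancherel's theorem in $E$ bounds the frozen integral in $L^2([T,2T];L^2(\nu))$ by
\[
C\int_0^\infty e^{-bT}\Bigl(\int_{|\xi|\gtrsim\sqrt b}\frac{\Omega(\xi)^2}{|\xi|}\,d\xi\Bigr)^{\frac12}db\lesssim T^{-\frac34}.
\]
The hypothesis of Lemma~\ref{L:boot} on $S$ therefore holds for some $s>\frac12$, independent of $\eps$. Apply the lemma with exponent $\frac12$ to get $\mathcal Z=\emptyset$, and then with this $s$.
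\end{proof}

\section{Asymptotic behavior}\label{S:asy}

By Proposition~\ref{P:decay}, $\int t^cf\,dt<\infty$ for some $c>0$. We treat $x>0$; the other side is symmetric.

\subsection{Scattering data}
For $\ka$ in the quadrant $Q=\{\eta\ge0,\ \xi\ge0\}$, solve the Volterra equation
\[
\hat\Xi(t)=(a^\circ,0)-\int_t^\infty\diag(1,e^{i\ka^2(\tau-t)/2})\,\mathbb W\hat\Xi\,d\tau.
\]
By \eqref{hat}, this gives a solution $\Theta=e^\theta\Xi$ of \eqref{teq} with $\Xi\to(1,0)$ as $t\to\infty$. It is analytic inside $Q$ and locally H\"older on $Q$. Extend $\Theta$ to $x>0$ by \eqref{xeq}. Since $\partial_x|\Xi|^2=-2\eta|\Xi_2|^2$, the function $\Xi$ is bounded uniformly in $(t,x)$ for bounded $\ka$.

We have $\det(\Xi,\Psi)=a$ for all $(t,x)$, so $a$ is locally H\"older on $Q$. On the axis $\ka=i\xi$ we have $|\Xi|=1$. There $\beta=\langle\Theta,\Psi\rangle$ is independent of $(t,x)$ and locally H\"older, and
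\begin{equation}\label{rel}
\Psi=-a\,\Xi^\#+\beta e^\theta\Xi,\qquad\Xi=a\Psi^\#+\bar\beta e^{-\theta}\Psi,\qquad|a|^2+|\beta|^2=1.
\end{equation}
For $\xi\le0$, \eqref{norm} gives $|a|\ge e^{-\eta\|g\|_1/2}|\Psi(0,\ka)|$. Hence $a\neq0$ there, and $|a|=1$ on the corresponding half of the axis.

The full-line coefficient is
\[
\sa(t,\ka):=\sa[u(t)]=A_+(\ka)\overline{A_-(\bar\ka)}-B_+(\ka)\overline{B_-(\bar\ka)}.
\]
By \eqref{teq} and \eqref{jump},
\begin{equation}\label{at}
|\partial_t\sa|\le q|g|\bigl(|B_+(\ka)|+|B_-(\bar\ka)|\bigr).
\end{equation}
So $\sa(t,\ka)\to a_+(\ka)\overline{a_-(\bar\ka)}$ uniformly on $\eta\ge0$, and in particular $|a_\pm|\to1$ at infinity. Consequently
\[
Z_\pm=\{\xi:a_\pm(\eta+i\xi)=0\text{ for some }\eta\ge0\}
\]
is a compact null subset of $(0,\infty)$. We define $Z=Z_+\cup(-Z_-)$.

The measure $\mm$ of $a=a_+$ lives on $(0,\infty)$. Off $Z$ it equals $n\,d\xi$, with $n$ locally H\"older. Let $a_v$ be the part of \eqref{fact} that comes from $\xi>v$.

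\begin{lemma}\label{L:loc}
As $t\to\infty$, the measures $t|u_+(t,tv)|^2dv$ converge weakly to $\mm$, and so do their total masses. If $x/t\to v\in(0,\infty)\setminus Z$, then $\Psi(t,x)\to(0,a_v)$ and $\Xi(t,x)\to(a/a_v,0)$ in the interior of $Q$.
\end{lemma}

\begin{proof}
Take a sequence $(t,x)$ as in the second claim, and assume for now that $B$ and $\Xi_2$ tend to $0$ along it. Let $A^\infty$ and $\Xi_1^\infty$ be limit points of $A$ and $\Xi_1$. Then $A^\infty\Xi_1^\infty=a$. Since $|\Psi|$ increases with $x$, we have $|a|\le|A^\infty|\le1$. So $A^\infty$ is a subfactor of \eqref{fact}.

Consider the rectangle $[0,L]\times[0,v']$ in the $(\eta,\xi)$-plane, with $L$ large and $v'<v$ close to $v$. The function $a$ has no zeros on the three sides that are off the imaginary axis. The components of $\Psi(0,\cdot)$ have no common zero. Hence there is $\Upsilon$, continuous on the rectangle and analytic inside, with $\det(\Upsilon,\Psi(0,\cdot))=1$. Propagate $\Upsilon$ by \eqref{teq} and then by \eqref{xeq}.

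On the axis, $|\Upsilon|$ is conserved. On the other three sides, $\Upsilon=\Theta/a+c(\ka)\Psi$ with $c$ bounded and independent of $(t,x)$, and $|e^{-\theta}|\le1$. By the maximum principle, $e^{-\theta}\Upsilon$ is uniformly bounded in the rectangle. As $\det(e^{-\theta}\Upsilon,\Psi)=1$, we get $|A^\infty|\gtrsim1$ there.

Moreover, $e^{-\theta}\Psi$ is bounded and tends to $0$ inside the rectangle, so its boundary values tend to $0$ weak-$*$. The second relation in \eqref{rel} gives $\Xi_1^\infty=a\overline{A^\infty}$. Thus $|A^\infty|=1$ almost everywhere on the axis for $0<\xi<v'$. So $A^\infty$ contains no factor from $\xi<v$.

Now use $[0,L]\times[v'',L]$ with $v''>v$, exchange the roles of $\Psi$ and $\Theta$, and apply the first relation in \eqref{rel}. This shows that $\Xi_1^\infty=a/A^\infty$ contains no factor from $\xi>v$. Therefore $A^\infty=a_v$.

By \eqref{xeq}, $B$ and $\Xi_2$ are bounded in $L^2_x$. So every sequence of times has a subsequence along which our assumption holds at $x=vt$ for almost every $v$. Lemma~\ref{L:jost}(b) then gives $\int_{vt}^\infty|u|^2\to\mm((v,\infty))$, which proves the first claim. Since $\mm$ has no atoms off $Z$, the local mass near $x$ tends to $0$ along any sequence as in the second claim. By \eqref{volt} and its analogue for $\Xi$, the assumption therefore always holds.
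\end{proof}

\subsection{The local model}
For $w\in\C$ and $n=|w|^2$, the system
\[
\frac{dX}{d\zeta}=i\begin{pmatrix}\zeta&-w\\\bar w&0\end{pmatrix}X
\]
is a form of Weber's equation. It has entire solutions $\psi$ and $e^{i\zeta^2/2}\chi$, continuous in $w$, with
\[
\psi=(i\zeta)^{in}\bigl[(w/\zeta,1)+O(\zeta^{-2})\bigr],\qquad\chi=(-i\zeta)^{-in}\bigl[(1,\bar w/\zeta)+O(\zeta^{-2})\bigr].
\]
These expansions hold in closed subsectors of $-\pi<\arg\zeta<\frac\pi2$ and $-\frac\pi2<\arg\zeta<\pi$, respectively.

Monotonicity along vertical lines, as in \eqref{xeq}, shows that $|\psi|,|\chi|\le1$ for $\Re\zeta\ge0$, with equality on the axis. Also $\det(\chi,\psi)=e^{-\pi n}$. So $(\chi,\psi)$ satisfies \eqref{rel} with $a=e^{-\pi n}$, $\theta=i\zeta^2/2$, and a constant $\beta=\beta_*(w)$. Gauge covariance gives $\beta_*(e^{i\varphi}w)=e^{i\varphi}\beta_*(w)$. Since $|\beta_*|^2=1-e^{-2\pi|w|^2}$, the map $\beta_*$ is a homeomorphism of $\C$ onto the unit disc.

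Fix $v\in(0,\infty)\setminus Z$, write $n=n(v)$, and factor
\[
a_v=d_1(\ka)\,(i(\ka-iv))^{in},\qquad a/a_v=d_2(\ka)\,(-i(\ka-iv))^{-in}.
\]
In a small half-disc about $iv$, the functions $d_j$ are analytic, H\"older continuous and nonzero, and $d_1d_2=ae^{\pi n}$. On the axis, $|d_1|=1$ for $\xi\le v$ and $|d_2|=1$ for $\xi\ge v$. Set
\[
\Psi^\flat=t^{in/2}\Psi/d_1,\qquad\Xi^\flat=t^{-in/2}\Xi/d_2,\qquad\beta^\flat=\begin{cases}\beta d_2/d_1,&\xi\ge v,\\\beta\bar d_1/\bar d_2,&\xi\le v.\end{cases}
\]
Then $(\Xi^\flat,\Psi^\flat)$ satisfies the first relation in \eqref{rel} for $\xi>v$ and the second for $\xi<v$, with $(a,\beta)$ replaced by $(e^{-\pi n},t^{in}\beta^\flat)$.

Define $w(v)$ by $\beta_*(w(v))=\beta^\flat(v)$. Then $w$ is continuous off $Z$ and $|w(v)|^2=n(v)$. We put $W(\pm v)=i^{1/2}w_\pm(v)$ for $v>0$.

Evaluate $\chi$ and $\psi$ at $\zeta=\sqrt t(\ka-ix/t)$, with parameter $\tilde w=w(v)t^{in}e^{ix^2/2t}$. They satisfy the same relations as $(\Xi^\flat,\Psi^\flat)$, with $\beta^\flat$ frozen at $v$. Define a bounded analytic matrix $P$ by $P\chi=\Xi^\flat$ and $P\psi=\Psi^\flat$. Define $P^\#$ by $P^\#X^\#=(PX)^\#$. Subtracting the two sets of relations gives, on the axis,
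\begin{equation}\label{J}
P-P^\#=J-J^\#,\quad J=e^{\pi n}\begin{cases}\overline{(\beta^\flat-\beta^\flat(v))}\,t^{-in}e^{-\theta}\Psi^\flat\det(\cdot,\psi),&\xi<v,\\-(\beta^\flat-\beta^\flat(v))\,t^{in}e^\theta\Xi^\flat\det(\cdot,\chi),&\xi>v.\end{cases}
\end{equation}
To verify this, it suffices to apply both sides to $\psi^\#$ in the first case and to $\chi^\#$ in the second.

\begin{proof}[Proof of Theorem~\ref{T}(ii)]
Let $x=vt+\sqrt t\,y$ with $0\le y\le1$. Extend $P$ to a full disc by $P(\ka)=P(\ka^*)^\#$, and apply Cauchy's formula at $\ka_t=iv+t^{-1/2}$. On the circle, $P\to\mathrm{Id}$ boundedly and almost everywhere, by Lemma~\ref{L:loc}.

The jump is given by \eqref{J}. By H\"older continuity, $(\beta^\flat(\xi)-\beta^\flat(v))/(i\xi-\ka_t)$ converges in $L^1$. The remaining factors of $J$ are bounded, and they tend to $0$ weak-$*$ as in Lemma~\ref{L:loc}. Hence $P(\ka_t)\to\mathrm{Id}$, that is,
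\[
\Psi^\flat(t,x,\ka_t)=\psi(1-iy;\tilde w)+o(1).
\]

Let $I\subset(0,\infty)\setminus Z$ be a compact interval, and put $U(v,y)=\sqrt t\,u(t,vt+\sqrt t\,y)$. By Lemma~\ref{L:loc},
\[
\|U\|_{L^2(I\times(0,1))}^2\to\int_I|w|^2\,dv.
\]
Write $\psi^0=\psi(1-iy;|w(v)|)$. By gauge covariance, $\psi_2=\psi_2^0$ and $|w|\psi_1=\tilde w\psi_1^0$. The equation $\partial_y\Psi_2^\flat=\bar U\Psi_1^\flat$ then shows that
\[
\bar U\tilde w\,\psi_1^0\to|w|\partial_y\psi_2^0=|w|^2\psi_1^0
\]
in distributions. Where $w\ne0$, $\psi_1^0$ is nonzero almost everywhere. So $\bar U\tilde w\to|w|^2$ weakly in $L^2$. Together with the convergence of the norms, this gives $\|U-\tilde w\|_{L^2}\to0$.

Since $w$ is continuous and $n$ is H\"older, $\tilde w-\sqrt t\,\rad(t,x)\to0$ uniformly. This proves (ii) for $I$. Neighborhoods of $0$ and $\infty$ have small $\mm$-measure, so (ii) follows for all closed sets disjoint from $Z$.
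\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(iii)]
If $W$ is bounded, then $a_\pm\ne0$ on the axis by continuity. So $\lim\sa(t)$ has finitely many zeros $\ka_l$ and no singular factor. Since $Z$ is null, (ii) gives $(u-\rad,\rad)_{L^2}\to0$. Then \eqref{fact} gives
\begin{equation}\label{count}
\|u(t)-\rad(t)\|_2^2\to2\sum\Re\ka_l.
\end{equation}

We use the $H^1$ profile decomposition \cite{HK}. Along a subsequence,
\[
u(t_n)=\sum_{k\le N}\phi_k(\cdot-x_{k,n})+e_n^N,\qquad\lim_N\limsup_n\|e_n^N\|_\infty=0,
\]
where the translations diverge from one another and $\phi_k$ is the weak limit of $u(t_n,\cdot+x_{k,n})$. As $\rad\to0$ in $L^\infty$, these are also profiles of $u-\rad$. Thus $\sum\|\phi_k\|_2^2\le2\sum\Re\ka_l$. By (ii), we may assume $x_{k,n}/t_n\to v_k\in Z$ for each nonzero profile.

Up to $o(1)$ in $L^2$, we can surround each profile by gaps of growing length on which the potential vanishes. Moving to the left, \eqref{xeq} is a contraction, and across a gap it damps $B$ exponentially. Hence
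\[
\sa[u(t_n)]=\sa[e_n^N]\prod_{k\le N}\sa[\phi_k]+o(1).
\]
For $\eta>2\|e_n^N\|_\infty$, the Riccati equation for $B/A$ preserves $|B/A|\le1$, so $\sa[e_n^N]\ne0$. By Hurwitz's theorem, for large $N$ every $\ka_l$ is a zero of the product, with its full multiplicity.

Now \eqref{fact} gives $\sum\|\phi_k\|_2^2\ge2\sum\Re\ka_l$, so equality holds (cf.\ the variational argument of \cite{KV}). It follows that there are finitely many nonzero profiles, and that they are multisolitons with combined eigenvalues $\ka_l$. By \eqref{count}, the remainder tends to $0$ in $L^2$. Finally, the same factorization applied to $u(t_n)\mathbf 1_{x>vt_n}$, together with Lemma~\ref{L:loc}, identifies the imaginary parts of the eigenvalues of $\phi_k$ with $v_k$.
\end{proof}

\section{Pointwise decay and asymptotics}\label{S:point}

If $\|u(t)\|_\infty\lesssim t^{-1/2}$, then $\mm$ has a bounded density by Lemma~\ref{L:loc}, and hence $Z=\emptyset$. For the converse, assume $Z=\emptyset$. Then $|\sa(\tau,\ka)|\gtrsim1$ on $\eta\ge0$ for all large $\tau$.

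Let $u^\tau$ solve the equation with $q=0$ and $u^\tau(\tau)=u(\tau)$. In this section $\Psi$ and $\Xi$ are the right and left Jost functions of $u^\tau(t)$ on the whole line, so that $\Xi\to(1,0)$ as $x\to-\infty$ and $|\Xi|\le1$. They satisfy \eqref{rel} for all real $\xi$, with coefficients $\sa(\tau)$ and $\sbb(\tau)$ that do not depend on $t$. At $(t,x)=(\tau,0)$ we have $\Xi=(\overline{A_-(\bar\ka)},\overline{B_-(\bar\ka)})$.

\begin{lemma}\label{L:free}
There is $C_1$ such that, for large $T$ and $t\ge T$,
\[
u^T(t,x)=t^{-\frac12}e^{\frac{ix^2}{2t}}w_T(\tfrac xt)\,t^{i|w_T(\frac xt)|^2}+O(T^{C_1}t^{-\frac34}),\qquad\|w_T\|_\infty\lesssim1.
\]
\end{lemma}

\begin{proof}
We first check that $\partial_\xi\sa(T)$ and $\partial_\xi\sbb(T)$ have $L^2$ norms polynomial in $T$. Choose $L\sim T^2$ with $\|u(T)\|_{L^1(|x|>L)}\le1$. On the axis the flow \eqref{xeq} is unitary, so
\[
|\partial_\xi\Psi_\pm(0)|\le|\partial_\xi\Psi_\pm(L)|+\int_0^L|B_\pm|\,dx.
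\]
By Lemma~\ref{L:jost}(c),(d), this is $O(T^2)$ in $L^2_\xi$. The coefficient $\sbb$ also contains a factor $e^{i\xi^2T/2}$, so we need a bound for $\xi\sbb$. We have $|\xi\sbb|\le|\partial_xB_+(i\xi)|+|\partial_xB_-(-i\xi)|$. Integrating by parts in \eqref{Bx} and using $|\partial_xA|\le|u|$ bounds this by $C(1+\|u(T)\|_1)$ in $L^2_\xi$.

Now repeat the construction of $w$ and $P$ with $(\sa,\sbb)$ in place of $(a,\beta)$ and with $v=x/t$. Since $\sa$ is bounded below, $d_j^{\pm1}$ and $P$ are bounded on the whole half-plane. The derivatives of $\log d_j$ are Cauchy transforms of restrictions of $n'$. Hence $\|\partial_\xi\beta^\flat\|_2\lesssim T^{C_1}$.

By Lemma~\ref{L:jost}(b), both $RP_{12}(iv+R)$ and $R\overline{P_{21}(iv+R)}$ tend to $u^T-\tilde w/\sqrt t$ as $R\to\infty$. So \eqref{poisson} and \eqref{J} give
\[
u^T-\frac{\tilde w}{\sqrt t}=\lim_{R\to\infty}\frac1{2\pi}\int w_R(\xi-v)(J-J^\#)_{12}\,d\xi.
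\]
Write $\beta^\flat(\xi)-\beta^\flat(v)=\int_v^\xi\partial\beta^\flat(\xi_0)\,d\xi_0$ and interchange the integrals. In each inner integral, rotate the half-line starting at $i\xi_0$ by $\frac\pi4$ into $\eta>0$. The result is $O(\min(t^{-1/2},(t|\xi_0-v|)^{-1}))$, whose norm in $L^2(d\xi_0)$ is $O(t^{-3/4})$.
\end{proof}

\begin{lemma}\label{L:duh}
Fix $t$ and let $y(s)=\|u^s(t)\|_\infty$. For large $\tau$ and $\tau\le\tau'\le t$,
\[
\|u^{\tau'}(t)-u^\tau(t)\|_\infty\lesssim\int_\tau^{\tau'}|g(s)|\Bigl[(t-s)^{-\frac12}+y(s)\log\Bigl(2+\frac1{y(s)}\Bigr)\Bigr]ds.
\]
\end{lemma}

\begin{proof}
Let $\sr_1=\bar\sbb/\sa$, $\sr_2=\sbb/\sa$, and $\mathbb G=\left(\begin{smallmatrix}0&g\\\bar g&0\end{smallmatrix}\right)$. By \eqref{teq}, \eqref{jump} and \eqref{rel},
\[
\partial_s\sr_1=iq\,e^{i\ka^2s/2}\sa^{-2}\det(\Xi,\mathbb G\Xi),\qquad\partial_s\sr_2=iq\,e^{-i\ka^2s/2}\sa^{-2}\det(\Psi,\mathbb G\Psi),
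\]
with the Jost functions of $u(s)$ evaluated at $x=0$. So the increments of $\sr_j$ extend analytically to $\eta>0$.

Fix $x$ and put $v_s=x/(t-s)$. By subdivision and continuity, we may assume that $\tau'<t$ and that $|v_s-v_\tau|\le(t-s)^{-1/2}$ on $[\tau,\tau']$. Use primes for the objects attached to $u^{\tau'}$, and multiply vectors componentwise. At the point $(t,x)$, define
\[
\mathcal G=\begin{cases}\Xi'\Psi/\sa'-\Xi\Psi'/\sa-(\sr_1'-\sr_1)e^{-\theta}\Psi\Psi'\,\mathbf 1_{\eta<v_\tau-\xi},&\xi<v_\tau,\\\Xi'\Psi/\sa-\Xi\Psi'/\sa'+(\sr_2'-\sr_2)e^\theta\Xi\Xi'\,\mathbf 1_{\eta<\xi-v_\tau},&\xi>v_\tau.\end{cases}
\]
This function is bounded and piecewise analytic. By \eqref{rel}, $\mathcal G_1=\overline{\mathcal G_2}$ on the axis. So $\overline{\mathcal G_2(\ka^*)}$ continues $\mathcal G_1$ to $\eta<0$, with no jump across the axis.

By Lemma~\ref{L:jost}(b), $\ka\mathcal G_1\to u^\tau-u^{\tau'}$ along the ray $\arg(\ka-iv_\tau)=\frac\pi8$. Cauchy's formula therefore bounds $|u^\tau-u^{\tau'}|$ by the $L^1$ norm of the jumps of $\mathcal G$.

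On the rays $\eta=|\xi-v_\tau|$, the jump is $O\bigl(\int_\tau^{\tau'}|g(s)|e^{-(t-s)\eta^2/2}ds\bigr)$. On $\xi=v_\tau$, it equals $(1/\sa'-1/\sa)(\Xi'\Psi+\Xi\Psi')$. By \eqref{at} and Lemma~\ref{L:jost}(a), this is at most
\[
C\min(1,\eta^{-1})\min\bigl(1,\eta^{-1}\max(y(\tau),y(\tau'))\bigr)\int_\tau^{\tau'}|g|.
\]
Integrate in $\eta$ and refine the subdivision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(iv)]
Take $T=t^\eps$ with $C_1\eps\le\frac18$ and $\eps\le\frac12$. By Proposition~\ref{P:decay} and $g\in L^\infty$, there is $c>0$ with
\[
\int_T^\infty|g|\lesssim t^{-c},\qquad\int_T^t|g(s)|(t-s)^{-\frac12}ds\lesssim t^{-\frac12-c}.
\]
Lemma~\ref{L:free} gives $y(T)\lesssim t^{-1/2}$. Also $y\log(2+1/y)\lesssim(y+t^{-1})\log t$. Lemma~\ref{L:duh} therefore gives $y\lesssim t^{-1/2}$ on $[T,t]$ for large $t$. After decreasing $c$, it then gives
\[
\|u^\tau(t)-u^T(t)\|_\infty\lesssim t^{-\frac12-c}\quad\text{for }T\le\tau\le t.
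\]

For $\tau\in[T,2T]$, compare the two expansions in Lemma~\ref{L:free}, first in modulus and then in phase. This gives $\|w_\tau-w_T\|_\infty\lesssim t^{-c}\log t$, where we take $c\le\frac18$. So $w_T$ converges uniformly at a power rate. Taking $\tau=t$ yields the decay estimate and the $L^\infty$ asymptotics, with profile $i^{1/2}\lim w_T$. By (ii), this profile is $W$.
\end{proof}

\end{document}
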